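\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{The Domain of Analyticity of the Entropy Rate of Gaussian Intersymbol Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where the output entropy rate of a Gaussian intersymbol interference channel, driven by a positive finite-alphabet Markov chain, is analytic. It is smooth everywhere, and it is always analytic in the input probabilities and the noise level. For inputs of any fixed order at least two, it is jointly analytic in all parameters if and only if the channel has no spectral null. For almost every such input, analyticity at a null already fails in the channel taps alone. For the dicode channel and the other classical partial-response channels, these conclusions also hold for first-order inputs.
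\end{abstract}

\section{Main Results and Related Work}\label{I}

The Gaussian intersymbol interference (ISI) channel with a finite input alphabet is the standard model of a channel with memory. Its information rate has no known closed form in general, and is evaluated and optimized numerically~\cite{alvkz,pss,vkal}. Its output is a hidden Markov chain with real values, but it lies outside the known analyticity theorems for such chains. This paper finds its domain of analyticity.

Let $\Y\subset\R$ be a finite alphabet with at least two letters. For $m\ge0$, let $\PP_m$ be the set of strictly positive transition probabilities $\Pi(y_0|y_{-m}^{-1})$ of order $m$. This is an open convex subset of an affine space, and $\PP_0$ consists of the i.i.d.\ inputs. Let $Y$ be the stationary chain defined by $\Pi\in\PP_m$. Fix $\ell\ge1$. The output is
\begin{equation}\label{channel}
Z_j=\sum_{k=0}^{\ell}h_kY_{j-k}+\sigma N_j,
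\end{equation}
where $h\in\R^{\ell+1}$, $\sigma>0$, and the $N_j$ are i.i.d.\ standard Gaussian and independent of $Y$. We identify $h$ with the polynomial $h(D)=\sum_kh_kD^k$. The channel has a \emph{spectral null} if $h(e^{\ii\omega})=0$ for some real $\omega$. The entropy rate $H(Z)=\lim_n H(Z_1^n)/n$ and the information rate $I$ are related by
$$
H(Z)=I+\tfrac12\log(2\pi e\sigma^2),
$$
so every statement below holds for both.

Han and Marcus proved analyticity of entropy rate for finite output alphabets~\cite{hm06} and then for continuous ones~\cite{hm15}. The Gaussian case of their theorem reads as follows. Suppose that a chain with a strictly positive transition matrix is observed through Gaussian densities, one for each state, and that one variance is strictly larger than the others. Then the entropy rate is jointly analytic in the transition probabilities, means and variances. They showed that a tie for the largest variance can destroy analyticity, and they left zero transition probabilities open. The channel (\ref{channel}) has both difficulties. Its hidden state is a shift register, so its transition matrix has zeros, and all states have the same variance.

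Our first result gives analyticity in spite of this.

\begin{thm}\label{positive}
Let $m\ge0$.
\begin{enumerate}
\item $H(Z)$ is jointly analytic in $(\Pi,h,\sigma)$ at every point where $h$ has no spectral null.
\item For every fixed $h$, with or without nulls, $H(Z)$ is jointly analytic in $(\Pi,\sigma)$ on $\PP_m\times(0,\infty)$.
\item $H(Z)$ is $C^\infty$ on all of $\PP_m\times\R^{\ell+1}\times(0,\infty)$.
\end{enumerate}
\end{thm}

\noindent In particular, the information rate of every ISI channel with uniform i.i.d.\ input is an analytic function of the signal-to-noise ratio on $(0,\infty)$.

Our main result is that the restriction in Part 1 is necessary.

\begin{thm}\label{negative}
Let $m\ge2$. There is a set $\mathcal N\subset\PP_m$ of Lebesgue measure zero such that, for every $\Pi\notin\mathcal N$ and every $\sigma>0$, the function $h\mapsto H(Z)$ is not analytic at any $h$ with a spectral null. For $m=1$, the same holds at every $h$ with $h(1)h(-1)=0$.
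\end{thm}

\noindent Joint analyticity at a point would give analyticity in $h$ for an open set of inputs. Hence the next statement has no exceptional set.

\begin{cor}\label{domain}
Let $m\ge2$. Then $H(Z)$ is jointly analytic at $(\Pi,h,\sigma)$ if and only if $h$ has no spectral null. For $m=1$, joint analyticity fails whenever $h(1)h(-1)=0$.
\end{cor}

\noindent These results apply, with first-order inputs, to the partial-response channels of magnetic recording: dicode $1-D$, PR4 $1-D^2$, EPR4 $(1-D)(1+D)^2$, and so on. Each of them lies on a singularity of infinite order. The singularity is absent for i.i.d.\ standard Gaussian input, whose rate $\frac1{4\pi}\int_{-\pi}^{\pi}\log(1+|h(e^{\ii\omega})|^2/\sigma^2)\,d\omega$ is analytic for all $h$.

The singularity is not caused by two states having the same mean. Take $\Y=\{\pm1\}$, $m=3$ and $h=(1-cD+D^2)(1+c'D)$, where $|c|<2$ and $c,c'$ are algebraically independent. The sixteen states $Y_{j-3}^j$ then have distinct means. So a Gaussian hidden Markov chain with a primitive transition matrix, a fixed common variance and distinct means can have an entropy rate that is not analytic in the means.

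We now compare with other work. Tadi\'c and Doucet~\cite{td} extended~\cite{hm15} to general state spaces. They assume that the rows of the one-step kernel are uniformly comparable, which fails for a shift register. Han and Marcus~\cite{hm11} obtained smoothness in the transition probabilities for constrained chains in Gaussian noise, and Pfister~\cite{pf} gave derivative formulas for finite-state channels. The closest negative results concern the memoryless Gaussian channel at zero signal-to-noise ratio. There analyticity fails for binary input~\cite{gwsv}, and Zhang~\cite{zh} recently showed that it fails for every non-Gaussian input with a square-exponential moment. Those examples, like the one in~\cite{hm15}, involve a single integral over $\R$. Here the mechanism is different. We expand the rate in a series whose terms are all analytic at a null of a nonzero filter. Their singularities accumulate at the null as the block length grows, much as in a Griffiths singularity~\cite{gr}.

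Two questions are not settled here. Theorem~\ref{negative} does not decide analyticity in $h$ alone for a prescribed input, such as the uniform i.i.d.\ one. We also do not treat zeros in $\Pi$ itself.

Section~\ref{idea} derives the series and outlines the arguments. Section~\ref{III} proves Theorem~\ref{positive}. Section~\ref{IV} studies a family of inputs for which the singularities can be computed, and Section~\ref{V} uses it to prove Theorem~\ref{negative}.

\section{The Main Idea of the Proofs}\label{idea}

Define the \emph{spectrum} of the channel by
$$
J(\omega)=\sum_{|k|\le\ell}J_ke^{\ii k\omega}=|h(e^{\ii\omega})|^2/\sigma^2,\qquad J_{-k}=J_k.
$$
Let $\Gamma$ be the set of nonzero, nonnegative cosine polynomials of degree at most $\ell$. By the Fej\'er--Riesz theorem, these are exactly the spectra of nonzero filters. Write $J^{(n)}=(J_{i-j})_{1\le i,j\le n}$. For $J\in\Gamma$ this matrix is positive definite, even if $J$ has zeros. We write $\gamma_K$ for the centered Gaussian density with covariance $K$. It extends holomorphically to complex symmetric $K$ with positive definite real part. The product $u\cdot y=\sum_ju_jy_j$ is always bilinear.

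Let $y=y_1^n$, and let $x=(y_{1-m}^0,y_{n+1}^{n+m})$ denote the letters bordering it. Write $P_\Pi(x,y)$ for the stationary probability of the whole word. For $u\in\R^n$, consider the probability distribution on $\Y^n$ given by
\begin{equation}\label{posterior}
\nu(y)\ \propto\ \exp\Big(u\cdot y-\tfrac12\,y\cdot J^{(n)}y\Big)\prod_{j=1}^{n+m}\Pi(y_j|y_{j-m}^{j-1}).
\end{equation}
Let $\kappa_n(u,x;\Pi,J)$ be the entropy of $\nu$ if $n=1$, and the mutual information between $y_1$ and $y_n$ under $\nu$ if $n\ge2$. Whenever $J^{(n)}$ is positive definite, put
\begin{equation}\label{Bn}
B_n(\Pi,J)=\sum_{x,y}P_\Pi(x,y)\int_{\R^n}\gamma_{J^{(n)}}\big(u-J^{(n)}y\big)\,\kappa_n(u,x;\Pi,J)\,du .
\end{equation}
The next lemma is a two-sided form of Birch's bounds~\cite{bi}, written in Ungerboeck's observation model~\cite{un}.

\begin{lem}\label{series}
For $h\ne0$, the information rate depends only on $(\Pi,J)$, and
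\begin{equation}\label{expansion}
I(\Pi,J)=H(Y)-\sum_{n\ge1}B_n(\Pi,J).
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal F_n$ be generated by all outputs and all inputs outside $[1,n]$. Subtract the known inputs from the outputs and apply the matched filter. This gives the sufficient statistic
\begin{equation}\label{statistic}
U=J^{(n)}Y_1^n+\xi,\qquad \xi_j=\sigma^{-1}\sum_kh_kN_{j+k},
\end{equation}
where $\xi$ has covariance $J^{(n)}$. The law of $Y_1^n$ given $\mathcal F_n$ is (\ref{posterior}) with $u=U$. Thus $B_1=H(Y_1|\mathcal F_1)$, and $B_n=I(Y_1;Y_n|\mathcal F_n)\ge0$ for $n\ge2$.

Put $e_0=0$ and $e_n=H(Y_1^n|\mathcal F_n)$. By stationarity and the chain rule,
$$
e_n-e_{n-1}=H(Y_1|\mathcal F_n)=B_1+\dots+B_n,
$$
so $e_n/n\to\sum_kB_k$. On the other hand, $e_n$ is unchanged if we condition only on $Z_1^{n+\ell}$ and on the $\max(\ell,m)$ inputs on each side of $[1,n]$. Therefore
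$$
e_n=H(Y_{1-\ell}^{n+\ell}|Z_1^{n+\ell})+O(1)
=H(Y_{1-\ell}^{n+\ell})-H(Z_1^{n+\ell})+\tfrac n2\log(2\pi e\sigma^2)+O(1).
$$
Dividing by $n$ gives (\ref{expansion}).
\end{proof}

The proofs have four steps.
\begin{enumerate}
\item[(I)] In (\ref{posterior}), the unbounded variable $u$ acts on each letter separately, and the interactions between letters are bounded. So $\kappa_n$ is exponentially small, uniformly in $u$, even for slightly complex $(\Pi,J)$.
\item[(II)] We keep $u$ real and let the Gaussian density in (\ref{Bn}) become complex. This costs a factor $e^{O(\delta n)}$ when the \emph{relative} change in $J(\omega)$ is at most $\delta$, and gives Theorem~\ref{positive}.
\item[(III)] For special inputs, the prior cancels the quadratic term in (\ref{posterior}). If such an input is perturbed by $\lambda$, then $B_n=O(\lambda^{2n-2})$, so each Taylor coefficient in $\lambda$ involves finitely many $B_n$. We show that the coefficient of $\lambda^{2L-2}$ is singular where $J^{(L)}$ degenerates. These singularities approach the null as $L\to\infty$.
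\item[(IV)] Analyticity at a null, for a set of inputs of positive measure, would propagate to the special inputs. This contradicts (III).
\end{enumerate}

Several ideas here have earlier sources. Step (I) uses complex contraction as in~\cite{hm15,hmp}, in logarithmic coordinates. Placing the complex parameter in the probability weights, as in (II), goes back to Peres~\cite{pe}. The cancellation in (III) is the Hubbard--Stratonovich transformation (compare~\cite{bb}). Detecting non-analyticity through complex zeros of a moment generating function and a Borel transform is the method of~\cite{zh} in dimension one. Step (IV) is a case of the Bernstein--Siciak theory of separate analyticity~\cite{si}.

\section{Proof of Theorem~\ref{positive}}\label{III}

We begin with step (I).

\begin{lem}\label{forget}
Given an integer $r\ge1$ and $A>0$, there exist $\eta,C>0$ and $0<\rho<1$ with the following property. Let $n\ge1$ and $u\in\R^n$. For $1\le j\le n$, let $\phi_j:\Y^n\to\C$ depend only on the letters with indices in $[j-r,j]$, and suppose that $|\phi_j|\le A$ and $|\Im\phi_j|\le\eta$. Then
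$$
W(y)=\exp\Big(u\cdot y+\sum_j\phi_j(y)\Big)
$$
has nonzero sum. Let $\nu_1,\nu_n,\nu_{1n}$ be the marginals of $W/\sum_yW(y)$ on the first letter, the last letter and both. Their values are nonzero and have arguments in $[-\frac15,\frac15]$, so each marginal has total modulus at most $2$. For $n\ge2$,
$$
\left|\log\frac{\nu_{1n}(a,b)}{\nu_1(a)\nu_n(b)}\right|\le C\rho^n\qquad(a,b\in\Y).
$$
\end{lem}

\begin{proof}
Put $A'=2rA$. Choose $0<\eps\le\frac1{10}$ with $\rho_0=1-e^{-2A'}+8\eps<1$. Then choose $\eta$ so that $\eta'=2r\eta\le(1-\rho_0)\eps/2$. The case $n=1$ is immediate. For $n\ge2$, let $W(a,b)$ be the sum of $W(y)$ over the words with $y_1=a$ and $y_n=b$. We claim that these numbers are nonzero and that
\begin{enumerate}
\item[(i)] every ratio $W(a,b)/W(a',b')$ has argument in $[-2\eps,2\eps]$;
\item[(ii)] every cross ratio $\dfrac{W(a,b')W(a',b)}{W(a,b)W(a',b')}$ has a logarithm that is $O(\rho^n)$.
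\end{enumerate}

For $n\le r+1$ this is clear, since $\sum_j\phi_j$ is bounded and has imaginary part at most $\eps$ in modulus. Otherwise, cut $[1,n]$ into consecutive blocks $\Lambda_0=\{1\},\Lambda_1,\dots,\Lambda_k=\{n\}$, where the inner blocks have lengths between $r$ and $2r-1$. Let $v_i$ be the word on $\Lambda_i$. Then
$$
\sum_j\phi_j=\sum_{i=0}^{k-1}\psi_i(v_i,v_{i+1}),\qquad |\psi_i|\le A',\quad|\Im\psi_i|\le\eta'.
$$
For a complex function $f$ on a finite set, let $\osc f$ be the diameter of its range. On the convex set $\mathcal D=\{f:\osc\Im f\le\eps\}$, define
$$
(T_if)(v')=\log\sum_v\exp\big(u_{\Lambda_i}\cdot v+f(v)+\psi_i(v,v')\big).
$$
The imaginary parts of the exponents lie in an interval of length $3\eps$. We take the logarithm whose imaginary part lies between their extremes.

The derivative of $T_i$ at $f$ is the matrix $S(v',v)$ obtained by dividing each summand by the sum. Let $S^0$ be the same matrix with $f$ and $\psi_i$ replaced by their real parts. Both matrices have row sums $1$, and $|S-S^0|\le4\eps S^0$ entrywise. Every row of $S^0$ dominates $e^{-2A'}$ times one fixed probability vector. Hence $\osc(Sf')\le\rho_0\osc f'$ for every $f'$. By convexity,
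$$
\osc(T_if-T_i\tilde f)\le\rho_0\osc(f-\tilde f)\qquad(f,\tilde f\in\mathcal D).
$$
Taking $\tilde f=\Re f$ gives $\osc\Im T_if\le\rho_0\eps+2\eta'\le\eps$. So $T_i$ preserves the condition defining $\mathcal D$.

Now $W(a,b)=\exp(u_1a+u_nb+f^a(b))$, where $f^a=T_{k-1}\cdots T_1\psi_0(a,\cdot)$. We have $\osc(f^a-f^{a'})\le4A'\rho_0^{k-1}$ and $k-1\ge(n-2)/(2r)$, which proves (ii). Since $f^a\in\mathcal D$, changing $b$ changes the argument of $W(a,b)$ by at most $\eps$. The same recursion run from the right gives this for $a$, and proves (i).

The assertions about arguments follow from (i). Finally,
$$
\frac{\nu_1(a)\nu_n(b)}{\nu_{1n}(a,b)}=\sum_{a',b'}\nu_{1n}(a',b')\frac{W(a,b')W(a',b)}{W(a,b)W(a',b')}.
$$
By (ii), this is $1+O(\rho^n)$. Its summands have arguments in $[-6\eps,6\eps]$, so it stays in a fixed compact subset of the open right half-plane. Its logarithm is therefore $O(\rho^n)$.
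\end{proof}

Below, a complex $\Pi$ still has row sums $1$, and a complex $J$ still satisfies $J_{-k}=J_k$.

\begin{lem}\label{complex}
Fix $\Pi^\circ\in\PP_m$ and $A>0$. There exist $\delta,C>0$ and $0<\rho<1$ such that the following hold on the set $\mathcal O$ of complex $(\Pi,J)$ with $|\Pi-\Pi^\circ|<\delta$, $\max_k|J_k|<A$ and $\max_k|\Im J_k|<\delta$.
\begin{enumerate}
\item $\kappa_n$ extends holomorphically to $(\Pi,J)\in\mathcal O$ and $\max_j|\Im u_j|<\delta$, and $|\kappa_n|\le C\rho^n$ there.
\item $B_n$ extends holomorphically to the part of $\mathcal O$ where $\Re J^{(n)}$ is positive definite.
\item If $(\Pi,J)\in\mathcal O$, and some $J^\circ\in\Gamma$ satisfies
\begin{equation}\label{relative}
|J(\omega)-J^\circ(\omega)|\le\delta J^\circ(\omega)\quad\text{for all real }\omega,
\end{equation}
then $|B_n(\Pi,J)|\le C\rho^{n/2}$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
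1. Apply Lemma~\ref{forget} with $r=\max(\ell,m)$, the real vector $\Re u$, and
$$
\phi_j=\log\Pi(y_j|y_{j-m}^{j-1})-\tfrac12J_0y_j^2-\sum_{1\le k<j}J_ky_jy_{j-k}+\ii(\Im u_j)y_j .
$$
The $m$ factors with $j>n$ in (\ref{posterior}) are absorbed into $\phi_n$. Note that decreasing $\delta$ later does not affect the resulting $C$ and $\rho$.

2. The stationary vector is holomorphic near $\Pi^\circ$. The density in (\ref{Bn}) is holomorphic in $J$ and has locally uniform Gaussian decay. So the claim follows from Part 1.

3. Here $C'$ denotes constants independent of $n$, $J^\circ$ and small $\delta$. Positivity of $\Pi^\circ$ gives $\sum_{x,y}|P_\Pi(x,y)|\le C'e^{C'\delta n}$. Put
$$
K=(J^\circ)^{(n)},\qquad E=K^{-1/2}(J^{(n)}-K)K^{-1/2}.
$$
Parseval's identity, the Cauchy--Schwarz inequality and (\ref{relative}) give $\|E\|\le\delta$. In particular, $\Re J^{(n)}$ is positive definite. Substituting $u=K^{1/2}w$, we get
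$$
\int\big|\gamma_{J^{(n)}}(u-J^{(n)}y)\big|\,du=\int|\gamma_{1+E}(w-w_0)|\,dw,\qquad w_0=(1+E)K^{1/2}y .
$$
Here $|\Im w_0|^2\le\delta^2\,y\cdot Ky\le C'\delta^2n$ and $|\det(1+E)|\ge(1-\delta)^n$. Since $\|(1+E)^{-1}-1\|\le2\delta$,
$$
\Re\big[(w-w_0)\cdot(1+E)^{-1}(w-w_0)\big]\ge(1-2\delta)|w-\Re w_0|^2-(1+2\delta)|\Im w_0|^2 .
$$
The integral is thus at most $e^{C'\delta n}$. Combine these bounds with Part 1, and take $\delta$ so small that $e^{2C'\delta}\le\rho^{-1/2}$.
\end{proof}

For $0\le d\le\ell$, let $\mathcal G_d$ be the open set of real polynomials of degree at most $\ell-d$ with no zero on the unit circle. We abbreviate $|g(e^{\ii\omega})|^2$ to $|g|^2$.

\begin{lem}\label{face}
\begin{enumerate}
\item $I(\Pi,J)$ is jointly analytic wherever $J$ is strictly positive.
\item Let $Q$ range over a compact set of elements of $\Gamma$ of degree at most $d$. Each point of $\PP_m\times\mathcal G_d$ has a complex neighborhood, independent of $Q$, to which $(\Pi,g)\mapsto I(\Pi,|g|^2Q)$ extends holomorphically. The extension is bounded and jointly continuous in $(\Pi,g,Q)$.
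\end{enumerate}
\end{lem}

\begin{proof}
If $J^\circ>0$, then (\ref{relative}) holds on a complex neighborhood of $J^\circ$. For Part 2, take
$$
J(\omega)=g(e^{\ii\omega})g(e^{-\ii\omega})Q(\omega),\qquad J^\circ=|g^\circ|^2Q .
$$
Then (\ref{relative}) holds for all $Q$ once the complex polynomial $g$ is close to $g^\circ\in\mathcal G_d$. In both cases the series (\ref{expansion}) converges uniformly by Lemma~\ref{complex}, and $H(Y)$ is analytic in $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
Part 1 follows from Part 1 of Lemma~\ref{face}. Part 2 is trivial for $h=0$. Otherwise it follows from Part 2 of that lemma, with $d=\ell$, $Q=|h|^2$ and $g=1/\sigma$.

For Part 3, use (\ref{statistic}) to write
$$
B_n=\sum_{x,y}P_\Pi(x,y)\,\mathbb E\,\kappa_n(J^{(n)}y+\xi,x;\Pi,J).
$$
With this formula, Lemma~\ref{series} also holds at $h=0$. Restrict $(\Pi,h,\sigma)$ to a compact set. Derivatives of $P_\Pi(x,y)$ of order $k$ are $O(n^k)P_\Pi(x,y)$. Derivatives of each coordinate of $J^{(n)}y+\xi$ are $O(1+N^*)$, where $N^*=\max_{1\le j\le n+\ell}|N_j|$. By Lemma~\ref{complex} and Cauchy's estimates, each partial derivative of $\kappa_n$ of fixed order is $O(\rho^n)$. So derivatives of $B_n$ of order $k$ are
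$$
O\big(n^k\rho^n\,\mathbb E(1+N^*)^k\big)=O(n^{k+1}\rho^n),
$$
and (\ref{expansion}) can be differentiated term by term any number of times.
\end{proof}

\section{A Family of Inputs with Explicit Singularities}\label{IV}

Throughout this section, $Q$ is one of the \emph{basic spectra}
\begin{equation}\label{basic}
\begin{aligned}
Q(\omega)&=2\mp2\cos\omega&&(d=1),\\
Q(\omega)&=(2\cos\omega-c)^2,\quad c\in(-2,2)\text{ transcendental}&&(d=2),
\end{aligned}
\end{equation}
and $\ell,m\ge d$. Adding a constant $t$ to $Q$ adds $t$ times the identity to $Q^{(n)}$. Let $\mu_n>0$ be the least eigenvalue of $Q^{(n)}$. The sequence $\mu_n$ is nonincreasing and tends to $\min Q=0$. For the last fact, test $Q^{(n)}$ on $(e^{\ii j\omega_0})_{j=1}^n$, where $Q(\omega_0)=0$.

\begin{lem}\label{vector}
Let $L\ge4$ with $L+1$ prime. Then $\mu_L$ is a simple eigenvalue, and $\mu_L<\mu_{L-1}$. Its unit eigenvector $v$ satisfies:
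\begin{enumerate}
\item[(a)] $v_j\ne0$ for $1\le j\le L$;
\item[(b)] $\sum_jQ_{i-j}v_j\ne0$ for all $i\in[1-d,0]\cup[L+1,L+d]$;
\item[(c)] either $v_{L+1-j}=-v_j$ for all $j$, or $\sum_jv_j\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_k$ be the $L\times L$ matrix with ones where $|i-j|=k$ and zeros elsewhere. Then $Q^{(L)}$ has the same eigenvectors as $S=S_1+\eps S_2$, where $\eps=0$ if $d=1$ and $\eps=-1/(2c)$ if $d=2$. A vector $w$ is \emph{cyclic} if $\det(w,Sw,\dots,S^{L-1}w)\ne0$. No eigenvector is orthogonal to a cyclic vector.

The matrix $S_1$ has simple spectrum, with eigenvectors $(\sin\frac{\pi jk}{L+1})_{j=1}^L$ for $1\le k\le L$. They have no zero entries, because $L+1$ is prime. The symmetric ones are those with $k$ odd, and their entries sum to $\cot\frac{\pi k}{2L+2}\ne0$. So at $\eps=0$, each standard basis vector $\mathbf e_j$ is cyclic, as is $\mathbf e_1+\eps\mathbf e_2$. Also, the all-ones vector is cyclic within the invariant subspace of symmetric vectors. Each of these conditions says that a polynomial in $\eps$ with rational coefficients is nonzero. Hence they also hold for transcendental $\eps$.

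It follows that no eigenvector of $Q^{(L)}$ has a zero entry. This gives (a) and simplicity. It also gives $\mu_L<\mu_{L-1}$, since otherwise a lowest eigenvector of $Q^{(L-1)}$, extended by a zero, would be an eigenvector of $Q^{(L)}$. By simplicity, $v$ is symmetric or antisymmetric, and (c) follows. The sums in (b) with $i\le0$ are nonzero multiples of $v_1+\eps v_2$ or $v_1$. The others follow by symmetry.
\end{proof}

An affine change of the alphabet only shifts $Z$ and rescales $h$. So we may assume that $\min\Y=-1$ and $\max\Y=1$. Choose weights $p(a)>0$ such that
$$
M(u)=\sum_{a\in\Y}p(a)e^{au}
$$
has exactly two zeros in the strip $|\Im u|\le\pi$, both simple, at
\begin{equation}\label{zeros}
\alpha\pm\ii\beta,\qquad 0<\beta<\pi,\quad\alpha\ne0 .
\end{equation}
To do this, put $p(\pm1)=1$ and $p(a)=1/|\Y|$ for the other letters. By Rouch\'e's theorem, comparing with $2\cosh u$, there is exactly one zero with $0\le\Im u\le\pi$, and it is interior. If its real part vanishes, replace $p(a)$ by $p(a)e^a$. Put $V=(\log M)''$. For real $u$, this is the variance of the distribution $p(a)e^{au}/M(u)$.

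For real $\lambda$ and $t$, define
$$
\psi(y_{-m}^0)=\log p(y_0)+\tfrac12(Q_0+t)y_0^2+\sum_{k=1}^dQ_ky_0y_{-k}+\lambda y_0y_{-1}.
$$
The weights $e^\psi$ form a primitive matrix indexed by $\Y^m$. Let $\Lambda$ and $R$ be its Perron eigenvalue and right eigenvector, and set
$$
\Pi_{\lambda,t}(y_0|y_{-m}^{-1})=\frac{e^{\psi(y_{-m}^0)}R(y_{1-m}^0)}{\Lambda R(y_{-m}^{-1})} .
$$
This defines an analytic map $\R^2\to\PP_m$. Multiplying the transition probabilities gives
\begin{equation}\label{prior}
P_{\Pi_{\lambda,t}}(x,y)=w_x(\lambda,t)\exp\Big(\tfrac12y\cdot(Q^{(n)}+t)y+\theta^x\cdot y+\lambda\sum_{j=0}^ny_jy_{j+1}\Big)\prod_{j=1}^np(y_j).
\end{equation}
Here $w_x$ is positive and analytic, and $\theta^x_j=\sum_iQ_{j-i}x_i$, with $i$ running over the positions of $x$. The chain is the unique Gibbs measure of a finite-range interaction that is invariant under time reversal. So its law, and hence $w_x$, is invariant under the reflection $j\mapsto n+1-j$.

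Write $B_n(\lambda,t)=B_n(\Pi_{\lambda,t},Q+t)$. By Part 2 of Lemma~\ref{complex}, this function is defined and analytic for all real $\lambda$ and all $t>-\mu_n$.

\begin{lem}\label{leading}
For $n\ge2$ and $t>-\mu_n$, we have $B_n(\lambda,t)=b_n(t)\lambda^{2n-2}+O(\lambda^{2n-1})$, where
\begin{equation}\label{bn}
b_n(t)=\frac12\sum_xw_x(0,t)\int_{\R^n}\gamma_{Q^{(n)}+t}(u)\prod_{j=1}^nF_j(u_j+\theta^x_j)\,du .
\end{equation}
Here $F_1=F_n=MV$, and $F_j=MV^2$ for $1<j<n$.
\end{lem}

\begin{proof}
By (\ref{prior}), the quadratic terms in (\ref{posterior}) cancel, leaving
$$
\nu(y)\propto\exp\Big((u+\theta^x)\cdot y+\lambda\sum_{j=0}^ny_jy_{j+1}\Big)\prod_{j=1}^np(y_j).
$$
This is an inhomogeneous first-order Markov chain. At $\lambda=0$ its letters are independent, with means $\bar y_j$, say, and variances $V_j=V(u_j+\theta_j^x)$. Let $\nu_j$ be its $j$th marginal, viewed as a row vector. Write its $j$th transition matrix as $\mathbf 1\nu_{j+1}+E_j$. Then $E_j\mathbf 1=0$ and $\nu_jE_j=0$, so the transition matrix from time $1$ to time $n$ is $\mathbf 1\nu_n+E_1\cdots E_{n-1}$. Moreover,
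$$
E_j(a,b)=\lambda(a-\bar y_j)(b-\bar y_{j+1})\nu_{j+1}(b)+O(\lambda^2).
$$
Therefore
$$
\frac{\nu_{1n}(a,b)}{\nu_1(a)\nu_n(b)}=1+\lambda^{n-1}(a-\bar y_1)(b-\bar y_n)\prod_{1<j<n}V_j+O(\lambda^n),
$$
and so
$$
\kappa_n=\tfrac12\lambda^{2n-2}\,V_1V_n\prod_{1<j<n}V_j^2+O(\lambda^{2n-1}).
$$
The last error term is uniform in $u$, since $\kappa_n$ is holomorphic and uniformly bounded for small complex $\lambda$. To finish, put $K=Q^{(n)}+t$ and use $\gamma_K(u-Ky)=\gamma_K(u)e^{u\cdot y-y\cdot Ky/2}$. With (\ref{prior}), this gives
$$
\sum_yP_{\Pi_{0,t}}(x,y)\gamma_K(u-Ky)=w_x(0,t)\gamma_K(u)\prod_jM(u_j+\theta_j^x).\qedhere
$$
\end{proof}

As $t\downarrow-\mu_L$, the Gaussian in $b_L$ collapses in one direction. The next lemma turns a complex pole in that direction into a singularity in $t$.

\begin{lem}\label{borel}
Let $G(s,\tau)$ be holomorphic for $|\Im s|<\beta_0$ and $|\tau|<\tau_0$, with $|G(s,\tau)|\le Ce^{C|s|}$ for real $s$ and $0\le\tau<\tau_0$. Put $G^{\rm e}(s,\tau)=\frac12(G(s,\tau)+G(-s,\tau))$. Let $\Im s_*=\beta_0$ and $n_*\ge1$. Suppose that $(s-s_*)^{n_*}G^{\rm e}$ extends holomorphically to a neighborhood of $(s_*,0)$ and is nonzero at that point. Then
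$$
b(\tau)=\int_\R\gamma_\tau(s)G(s,\tau)\,ds\qquad(0<\tau<\tau_0)
$$
has no holomorphic extension to a neighborhood of $\tau=0$.
\end{lem}

\begin{proof}
Write $G^{\rm e}=\sum_rG_r(s)\tau^r$, with $G_r(s)=\sum_kg_{rk}s^{2k}$ near $0$. By Taylor's theorem and the Gaussian tail bound, $b$ has the asymptotic expansion $\sum_na_n\tau^n$ as $\tau\downarrow0$, where
$$
a_n=\sum_{r+k=n}(2k-1)!!\,g_{rk}.
$$
If $b$ extends, then $|a_n|\le C^{n+1}$. In that case $\mathcal B(s)=\sum_na_ns^{2n}/(2n-1)!!$ is entire.

Let $(Tf)(s)=s\int_0^sf$. Since $T$ maps $s^{2k}/(2k-1)!!$ to $s^{2k+2}/(2k+1)!!$, we have
\begin{equation}\label{volterra}
\mathcal B=G_0+\sum_{r\ge1}T^rG_r
\end{equation}
as power series. Iterated integration along the segment $[0,s]$ gives
$$
|T^rG_r(s)|\le\frac{|s|^{2r}}{(r-1)!}\int_0^1|G_r(\vartheta s)|\,d\vartheta .
$$
By Cauchy's estimates in $\tau$, the series (\ref{volterra}) therefore converges locally uniformly on the strip $|\Im s|<\beta_0$. So the identity holds there. For a small $\tau_1>0$, Cauchy's estimates also give
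$$
|G_r(\vartheta s_*)|\le C\tau_1^{-r}(1-\vartheta)^{-n_*}\qquad(0\le\vartheta<1).
$$
Hence, as $\vartheta\uparrow1$, the sum over $r\ge1$ in (\ref{volterra}) is $o((1-\vartheta)^{-n_*})$ at $s=\vartheta s_*$. But $|G_0(\vartheta s_*)|$ is asymptotic to a positive multiple of $(1-\vartheta)^{-n_*}$. So $\mathcal B$ is unbounded near $s_*$, a contradiction.
\end{proof}

\begin{lem}\label{singular}
For $L$ as in Lemma~\ref{vector}, the function $b_L$ has no holomorphic extension to a neighborhood of $t=-\mu_L$.
\end{lem}

\begin{proof}
Put $\tau=t+\mu_L$ and $K=Q^{(L)}-\mu_L$. Then $Kv=0$, and $K$ is positive definite on $v^\perp$. Factor
$$
\gamma_{K+\tau}(u)=\gamma_\tau(v\cdot u)\,\chi_\tau(u),
$$
where $\chi_\tau(u)$ is the Gaussian density on $v^\perp$ with covariance $K+\tau$, evaluated at $u-(v\cdot u)v$. For small complex $\tau$, this is holomorphic in $(u,\tau)$ and nowhere zero. It has Gaussian decay along the hyperplanes $v\cdot u=s$, locally uniformly in $s$ and $\Im u$. By (\ref{bn}), $b_L=\int\gamma_\tau(s)G(s,\tau)\,ds$, where
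\begin{align*}
G(s,\tau)&=\frac12\sum_xw_x(0,\tau-\mu_L)\,G^x(s,\tau),\\
G^x(s,\tau)&=\frac1{|v_L|}\int_{\R^{L-1}}\chi_\tau(u)\prod_{j=1}^LF_j(u_j+\theta_j^x)\,du_1\cdots du_{L-1},
\end{align*}
and $u_L$ is determined by $v\cdot u=s$. We verify the hypotheses of Lemma~\ref{borel}, with $\beta_0=\beta\sum_j|v_j|$ and $n_*=2L-3$.

\emph{Holomorphy in the strip.} The function $V$ has double poles at the zeros (\ref{zeros}). So in $|\Im u|\le\pi$, the only poles of $F_j$ are $\alpha\pm\ii\beta$. They have order $n_j=1$ for $j\in\{1,L\}$, and order $n_j=3$ otherwise. Away from them, $F_j$ grows at most exponentially. This gives the required bound for real $s$, and justifies the contour shifts below.

Call $q_j=\sgn(v_j)\Im u_j$ the \emph{height} of $u_j$. By Lemma~\ref{vector}(a), all the signs are nonzero, and
$$
\sum_j|v_j|q_j=\Im s .
$$
If $|\Im s|<\beta_0$, we can move the lines of integration so that all heights are close to $\Im s/\sum_j|v_j|\in(-\beta,\beta)$. No pole is met. Thus $G^x$ is holomorphic in this strip.

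\emph{Poles on the boundary.} Put $z_j=\alpha+\ii\beta\sgn v_j$. Fix a small $\eps>0$, and let $\Im s$ be slightly less than $\beta_0$. Start with all heights equal. Move the lines for $u_1,\dots,u_{L-1}$, one at a time, up to height $\beta+\eps$, collecting the residue at $u_j=z_j-\theta_j^x$. During this process $q_L$ only decreases, and it stays positive. So no pole of $F_L$ is met.

We obtain $2^{L-1}$ terms. In each of them, every $u_j$ with $j<L$ is either fixed at its pole or integrated at height $\beta+\eps$. If at least one variable is integrated, then
$$
0<q_L\le\beta+\frac{\Im s-\beta_0-\eps\min_j|v_j|}{|v_L|}<\beta
\qquad\text{whenever }|\Im s-\beta_0|<\eps\min_j|v_j| .
$$
Such a term is therefore holomorphic across the line $\Im s=\beta_0$.

The remaining term is the iterated residue. It is a linear combination of
$$
F_L^{(k)}\Big(z_L+\frac{s-s_x}{v_L}\Big),\qquad 0\le k\le\sum_{j<L}(n_j-1)=2L-4,
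$$
with coefficients holomorphic in $(s,\tau)$, where
\begin{equation}\label{poles}
s_x=\sum_jv_j(z_j-\theta_j^x)=\alpha\sum_jv_j-v\cdot\theta^x+\ii\beta_0 .
\end{equation}
The highest derivative arises only when every differentiation falls on $F_L$. Its coefficient is therefore a nonzero constant times a value of $\chi_\tau$. It follows that $(s-s_x)^{n_*}G^x$ is holomorphic near the line $\Im s=\beta_0$, for small $\tau$, and is nonzero at $(s_x,0)$. By complex conjugation, the only pole of $G^x$ on the line $\Im s=-\beta_0$ is $\overline{s_x}$.

\emph{No cancellation.} We have $v\cdot\theta^x=\sum_ix_i\sum_jQ_{i-j}v_j$. Since the extreme letters are $\pm1$, the maximum and minimum of this expression over $x$ are $\pm\Delta$ for some $\Delta>0$. By Lemma~\ref{vector}(b), either extreme value determines the $2d$ letters of $x$ nearest to $[1,L]$. It therefore determines $\theta^x$ and $G^x$.

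Put $a_0=\alpha\sum_jv_j$. The weights $w_x$ are positive, so $G(\cdot,0)$ has poles of exact order $n_*$ at both points $a_0\pm\Delta+\ii\beta_0$. All poles of $G$ on this line have real parts in $[a_0-\Delta,a_0+\Delta]$.

If $v$ is antisymmetric, the reflection $j\mapsto L+1-j$ preserves the weights $w_x$, the functions $F_j$ and $\chi_\tau$, and changes the sign of $v\cdot u$. So $G$ is even in $s$, and we take $s_*=\Delta+\ii\beta_0$. Otherwise $a_0\ne0$, by Lemma~\ref{vector}(c) and (\ref{zeros}). The poles of $G(-s,\tau)$ on $\Im s=\beta_0$ have real parts in $[-a_0-\Delta,-a_0+\Delta]$. So $s_*=a_0+\Delta\sgn a_0+\ii\beta_0$ is not one of them. In both cases Lemma~\ref{borel} applies.
\end{proof}

The following lemma completes step (III).

\begin{lem}\label{special}
The function $(\lambda,t)\mapsto I(\Pi_{\lambda,t},Q+t)$, defined for real $\lambda$ and $t\ge0$, has no holomorphic extension to a neighborhood of $(0,0)$.
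\end{lem}

\begin{proof}
Suppose that it has one. Since $H(Y)$ is analytic in $(\lambda,t)$, the sum $\sum_nB_n(\lambda,t)$ extends to a bidisc $|\lambda|,|t|<r_0$. Every Taylor coefficient of the extension in $\lambda$ is holomorphic on the same disc $|t|<r_0$.

Choose $L\ge4$ with $L+1$ prime and $\mu_L<r_0$. Let $f(t)$ be the coefficient of $\lambda^{2L-2}$. For fixed $t\in(0,r_0)$, the series converges uniformly for small complex $\lambda$, by Lemma~\ref{complex}. So Lemma~\ref{leading} gives
\begin{equation}\label{coefficient}
b_L(t)=f(t)-\sum_{n<L}\frac1{(2L-2)!}\frac{\partial^{2L-2}B_n}{\partial\lambda^{2L-2}}(0,t).
\end{equation}
The left side is analytic on $(-\mu_L,r_0)$, and the right side is analytic on $(-\min(\mu_{L-1},r_0),r_0)$. The second interval contains $-\mu_L$, by Lemma~\ref{vector}. By the identity theorem, (\ref{coefficient}) extends $b_L$ across $-\mu_L$. This contradicts Lemma~\ref{singular}.
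\end{proof}

\section{Proof of Theorem~\ref{negative}}\label{V}

We use the two-constants theorem in the following form (see~\cite[Chapter 4]{kl}). Let $\mathbb D\subset\C^N$ be a polydisc with real center, let $E\subset\mathbb D\cap\R^N$ have positive Lebesgue measure, and let $K\subset\mathbb D$ be compact. Then there is $\vartheta>0$ such that every holomorphic $f$ with $|f|\le1$ on $\mathbb D$ satisfies
\begin{equation}\label{two}
\sup_K|f|\le\big(\sup_E|f|\big)^\vartheta .
\end{equation}

\begin{lem}\label{propagate}
Let $\Omega\subset\R^N$ be open and connected, and let $\Phi:\Omega\times[0,1]\to\R$. Suppose that each point of $\Omega$ is the center of a polydisc $\mathbb D$ such that $\Phi$ has a bounded continuous extension to $\mathbb D\times[0,1]$, holomorphic in the first variable. Suppose also that the set of $\vec\eps\in\Omega$ for which $\Phi(\vec\eps,\cdot)$ extends holomorphically to a neighborhood of $[0,1]$ is not a null set. Then $\Phi$ extends holomorphically to a neighborhood of every point of $\Omega\times[0,1]$.
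\end{lem}

\begin{proof}
Let $c_k(\vec\eps\,)$ be the coefficients of $\Phi(\vec\eps,\cdot)$ in the Chebyshev polynomials $T_k(2t-1)$. On each polydisc $\mathbb D$, they are holomorphic and bounded uniformly in $k$. A continuous function on $[0,1]$ extends holomorphically if and only if its Chebyshev coefficients decay exponentially. So for some positive integer $j$, the relatively closed set
$$
\{\vec\eps\in\Omega:|c_k(\vec\eps\,)|\le je^{-k/j}\text{ for all }k\}
$$
has positive measure in one of the polydiscs. By (\ref{two}), the $c_k$ decay exponentially, uniformly on each compact subset of that polydisc. A second application of (\ref{two}) passes this property to any of the polydiscs that overlaps it. Since $\Omega$ is connected, all of them have the property. Hence $\sum_kc_k(\vec\eps\,)T_k(2t-1)$ converges uniformly on a complex neighborhood of each point of $\Omega\times[0,1]$.
\end{proof}

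\begin{proof}[Proof of Theorem~\ref{negative}]
The rate $I$ depends on $h$ and $\sigma$ only through $h/\sigma$, so we may take $\sigma=1$. Let $\mathcal U\subset\R^{\ell+1}$ be an open ball with rational center and radius that contains a filter with a spectral null. If $m=1$, we require the null to be at $D=1$ or $D=-1$. Let $E$ be the set of $\Pi\in\PP_m$ for which $h\mapsto I$ is analytic on $\mathcal U$. There are countably many such balls, so it is enough to show that $E$ is a null set. Suppose that it is not.

\emph{Factoring out the null.} For small real $a$, define
$$
q_a(D)=e^a\mp e^{-a}D\quad(d=1),\qquad
q_a(D)=e^a-\frac{c}{\cosh a}D+e^{-a}D^2\quad(d=2),
$$
where $|c|<2$. The given filter in $\mathcal U$ has the form $q_0g^\circ$ for one of these choices, with $d\le\min(\ell,m)$ and $\deg g^\circ\le\ell-d$. For the zero filter, take $d=1$. After a small perturbation within $\mathcal U$, we may assume that $c$ is transcendental and that $g^\circ\in\mathcal G_d$. Direct calculation gives $|q_a|^2=Q+t(a)$, where $Q$ is the basic spectrum (\ref{basic}) and
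$$
t(a)=4\sinh^2a\quad(d=1),\qquad t(a)=4\sinh^2a-c^2\tanh^2a\quad(d=2).
$$
In both cases $t(a)$ is even and analytic, with $t(0)=0$ and $t''(0)>0$.

\emph{Propagation.} Let $\mathcal G$ be the connected component of $\mathcal G_d$ containing $g^\circ$. On $\Omega=\PP_m\times\mathcal G$, consider
$$
\Phi(\Pi,g;t)=I\big(\Pi,|g|^2(Q+t)\big),\qquad0\le t\le1 .
$$
By Part 2 of Lemma~\ref{face}, the first hypothesis of Lemma~\ref{propagate} holds. By Part 1 of Lemma~\ref{face}, $\Phi(\Pi,g;\cdot)$ is analytic at every $t\in(0,1]$.

Now let $\Pi\in E$, and let $g$ lie in a small ball around $g^\circ$. Then $q_ag\in\mathcal U$ for small $a$, so $a\mapsto\Phi(\Pi,g;t(a))$ is analytic at $0$. This function is even, so it is an analytic function of $a^2$. Since $a^2$ is an analytic function of $t(a)$, it follows that $\Phi(\Pi,g;\cdot)$ extends holomorphically across $t=0$. These pairs $(\Pi,g)$ do not form a null set. By Lemma~\ref{propagate}, $\Phi$ extends holomorphically to a neighborhood of $(\Pi,g;0)$ for \emph{every} $(\Pi,g)\in\Omega$.

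\emph{Reduction to the special inputs.} The component $\mathcal G$ contains a monomial $\pm D^k$. To see this, write $g^\circ$ as a real constant times a product of factors $D-r$ and $1-rD$, all with $|r|<1$. Multiply every $r$ by a common real number that decreases from $1$ to $0$, and then rescale the constant to $\pm1$.

For this monomial, $\Phi(\Pi,g;t)=I(\Pi,Q+t)$. So $I(\Pi,Q+t)$ extends holomorphically to a neighborhood of $(\Pi_{0,0},0)$. Composing with the analytic map $(\lambda,t)\mapsto(\Pi_{\lambda,t},t)$ contradicts Lemma~\ref{special}. Therefore $E$ is a null set.
\end{proof}

\end{document}
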